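# A short proof of the Coulon–Hilion theorem on automorphisms of free Burnside groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulon and Hilion proved that an outer automorphism of a free group grows exponentially if and only if it has infinite order on suitable free Burnside groups. We give a short proof from the existence of relative train track maps and the classical Novikov–Adian theorem on power-free words. The main step is to collapse the lower strata in a finite cover. A supplement, not needed for this proof, extends the theorem to all large odd exponents.

## 1. Introduction

Let $F$ be the free group of rank $r\ge2$. For a group $A$, let $A^N$ be the subgroup generated by all $N$-th powers, and put $B_r(N)=F/F^N$. An element $\Phi\in\mathrm{Out}(F)$ *grows exponentially* if there are $w\in F$ and $\mu>1$ such that the conjugacy class $\Phi^k(w)$ has length at least $\mu^k$ for all $k$.

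**Theorem A** (Coulon–Hilion [CH]). *For $\Phi\in\mathrm{Out}(F)$ the following are equivalent.*

1. *$\Phi$ grows exponentially.*
2. *For some $N\ge1$, $\Phi$ has infinite order in $\mathrm{Out}(B_r(N))$.*
3. *There are $\kappa,n_0\ge1$ such that $\Phi$ has infinite order in $\mathrm{Out}(B_r(\kappa n))$ for all odd $n\ge n_0$.*

### Previous work

Cherepanov [Ch] treated the automorphism $a\mapsto ab$, $b\mapsto a$. The iterates of a letter contain no fourth power, so they stay distinct in Burnside groups of large odd exponent. Coulon [C1] treated hyperbolic automorphisms and proved (2)⇒(1).

The only proof of (1)⇒(3) that I know is the one in [CH]. The difficulty is that the iterates of an exponentially growing edge may contain arbitrarily large powers, coming from lower strata. Coulon and Hilion keep these powers and control them with Coulon's criterion [C2], which describes equality in $B_r(n)$ by sequences of elementary moves.

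To apply that criterion, they lift an improved relative train track map to a finite cover, analyse the lifted strata, and reduce to a single exponential stratum. They then extract a primitive substitution, prove that its fixed word is not periodic by means of an auxiliary graph and its homology, and apply a theorem of Mossé [Mo].

### What is new

Our proof rests on two observations.

* **Cover, then collapse (§5).** In a suitable finite cover, collapsing the lower strata creates no cancellation in the iterates of an exponentially growing edge. The collapsed map is still a homotopy equivalence, and the troublesome powers have disappeared.
* **A direct bound on powers (§4).** If a collapsed iterate contained a large power, an iterate of the map would send a loop that is not a proper power to a proper power. A homotopy equivalence cannot do this.

Cherepanov's argument then applies to every exponentially growing automorphism. We need no elementary moves, substitution theory, nonperiodicity argument, improved train tracks, analysis of lifted strata, or reduction to one stratum. No result of [CH], [C1] or [C2] is used in proving Theorem A.

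Several ideas are borrowed, and are proved here where needed. The choice of cover comes from [CH, §4.2]. Killing the lower strata without a cover is carried out for an example in [CH, §7.1], and is set aside there as a general method. Lemma 1 is a path version of a computation in [C1]. Cutting a periodic word into blocks, as in Lemma 4, is a standard technique for substitutions; see [Mo].

If one does allow Coulon's criterion, the same ideas remove the factor $\kappa$.

**Theorem B.** *If $\Phi$ grows exponentially, then it has infinite order in $\mathrm{Out}(B_r(n))$ for all sufficiently large odd $n$.*

This includes prime exponents, which (3) misses when $\kappa>1$. It is proved in the supplement, §7.

## 2. Background

Paths are edge paths, possibly trivial and not necessarily reduced. Maps of graphs send vertices to vertices and edges to paths. The notation $f^k(\alpha)$ always means the **unreduced** image. A loop is *essential* if it is not null-homotopic. A word or path *contains an $m$-th power* if it has a subword $u^m$ with $u$ nonempty.

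We use the Perron–Frobenius theorem, the residual finiteness and Hopf property of finitely generated free groups, and the following two classical results.

**(NA) Power-free words** (Novikov–Adian theory [Ad]; for this form see [AL, Statement 1]). *Given $d$ and $m$, the following holds for all sufficiently large odd $n$. A nonempty reduced word in $d$ generators that contains no $m$-th power is nontrivial in $B_d(n)$.*

Some input of this depth is unavoidable, since Theorem A implies that infinite Burnside groups exist.

For the second result, consider a map $f:G\to G$ and invariant subgraphs $\emptyset=G_0\subset G_1\subset\dots\subset G_l=G$. The *stratum* $H_i$ consists of the edges of $G_i$ not in $G_{i-1}$. Its *transition matrix* records how often the image of each edge of $H_i$ crosses each edge of $H_i$, in either direction.

**(BH) Relative train tracks** (Bestvina–Handel [BH, Theorem 5.12 and Lemma 5.8]). *Every $\Phi\in\mathrm{Out}(F)$ is represented by a homotopy equivalence $f$ of a finite connected graph $G$, with invariant subgraphs as above, such that each transition matrix is zero, a permutation matrix, or irreducible with Perron–Frobenius eigenvalue $\lambda>1$. In the last case $H_i$ is called exponential, and for every edge $e$ of $H_i$:*

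* *(a) $f(e)$ begins and ends with edges of $H_i$;*
* *(b) for every $k$, no edge of $H_i$ cancels when $f^k(e)$ is reduced.*

Fix such an $f$. It is standard that **$\Phi$ grows exponentially if and only if $f$ has an exponential stratum**. Indeed, if there is none, induction on the strata bounds the length of every $f^k(e)$ by a polynomial in $k$. If $e$ lies in an exponential stratum $H_i$, some $f^p(e)$ crosses an oriented edge $a$ of $H_i$ twice. It therefore contains a path $va$, where $v$ is a loop beginning with $a$. By (b), no edge of $H_i$ cancels when $f^k(v)$ is cyclically reduced. So the class of $v$ grows at least like a constant times $\lambda^k$, and passing to a power of $v$ absorbs the constant.

## 3. Paths modulo $N$-th powers

Fix $N\ge1$. For paths in $G$, write $\alpha\equiv\beta$ if they have the same initial vertex $x$, the same terminal vertex, and $\alpha\beta^{-1}\in\pi_1(G,x)^N$. This equivalence relation is compatible with concatenation, inversion and $f$.

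Call $\alpha$ *preperiodic* if the paths $f^k(\alpha)$ fall into finitely many classes. Equivalently, $f^p(\alpha)\equiv f^q(\alpha)$ for some $p<q$. Trivial paths are preperiodic, and so are inverses and concatenations of preperiodic paths. If $f(\alpha)$ is preperiodic, so is $\alpha$.

**Lemma 1.** *If $f^t(\alpha)\equiv u\alpha v$ with $t\ge1$ and $u,v$ preperiodic, then $\alpha$ is preperiodic.*

*Proof.* Put $h=f^t$. Choose $p,s\ge1$ with $h^{p+s}(u)\equiv h^p(u)$ and $h^{p+s}(v)\equiv h^p(v)$. Then
$$U=h^{p+s-1}(u)\cdots h^p(u),\qquad V=h^p(v)\cdots h^{p+s-1}(v)$$
are loops whose classes are fixed by $h^s$, and $h^{p+s}(\alpha)\equiv U\,h^p(\alpha)\,V$. Hence
$$h^{p+Ns}(\alpha)\equiv U^N h^p(\alpha)V^N\equiv h^p(\alpha).\qquad\square$$

**Lemma 2.** *$\Phi$ has finite order in $\mathrm{Out}(B_r(N))$ if and only if every path in $G$ is preperiodic.*

*Proof.* Neither condition changes when $f$ is replaced by a positive power. So we may assume, in this proof, that $f$ sends every vertex to a fixed vertex. Let $x$ be a fixed vertex. The group $\pi_1(G,x)/\pi_1(G,x)^N$ is finitely generated, and its inner automorphisms have finite order. Thus $\Phi$ has finite order on it exactly when all loops at $x$ are preperiodic.

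Suppose they are. If $\alpha$ runs from $x$ to a fixed vertex, then $f(\alpha)\equiv u\alpha$ for the loop $u=f(\alpha)\alpha^{-1}$ at $x$. So $\alpha$ is preperiodic by Lemma 1. For an arbitrary path $\beta$ we have $f(\beta)\equiv\alpha^{-1}\alpha'$ for two such paths $\alpha,\alpha'$, so $\beta$ is preperiodic. $\square$

**Corollary 3.** *If $f$ has no exponential stratum, then $\Phi$ has finite order in $\mathrm{Out}(B_r(N))$ for every $N$.*

*Proof.* Let $e$ be an edge of $H_i$. Either $f(e)$ lies in $G_{i-1}$, or $f^t(e)=uev$ for some $t\ge1$, where all edges of $u$ and $v$ lie in $G_{i-1}$. By Lemma 1 and induction on $i$, every edge is preperiodic. Apply Lemma 2. $\square$

## 4. Reduced iterates contain no large powers

**Lemma 4.** *Let $g:\Gamma\to\Gamma$ be a homotopy equivalence of a finite connected graph, and let $\lambda>1$. Let $R$ be a set of oriented edges, with lengths $|a|\in[1,D]$. Suppose that for all $a\in R$ and $k\ge0$, the path $g^k(a)$ is reduced, has all its edges in $R$, and has length $\lambda^k|a|$. Then none of these paths contains an $m$-th power, where $m=\lceil(\#R+3)\lambda D\rceil$.*

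*Proof.* Suppose that $g^k(e)$ contains $u^m$, with $e\in R$. We may assume that the word $u$ is not a proper power. Choose $j\ge1$ with
$$|u|<\lambda^j\le\lambda|u|.$$
Call the paths $g^j(a)$, for $a\in R$, *blocks*. Each block is longer than $u$ and has length at most $\lambda D|u|$.

Since $g^k(e)$ is longer than any block, $k>j$. Thus $g^k(e)=g^j(g^{k-j}(e))$ is a concatenation of blocks. By the choice of $m$, the subpath $u^m$ contains at least $\#R+1$ whole blocks. Two of them come from the same oriented edge $a$. Taking successive occurrences of $a$, we obtain a subpath $va$ of $g^{k-j}(e)$ such that:

* $v$ is a loop that begins with $a$ and contains this oriented edge exactly once;
* $g^j(v)\,g^j(a)$ is a subpath of $u^m$.

The loop $v$ is cyclically reduced, because $va$ is reduced. As it contains $a$ exactly once, it is not a proper power in $\pi_1\Gamma$.

On the other hand, $g^j(a)$ is longer than $u$, so it begins with a cyclic permutation $u'$ of $u$. The cyclic permutations of a word that is not a proper power are pairwise distinct. Hence our two occurrences of $g^j(a)$ in $u^m$ start a whole number of periods apart. This says that $g^j(v)=(u')^s$ for some $s$. Moreover $s\ge2$, since $|g^j(v)|\ge|g^j(a)|>|u|$.

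So the isomorphism $g^j_*$ sends an element that is not a proper power to a proper power, a contradiction. $\square$

## 5. Cover, then collapse

Suppose that $H_i$ is an exponential stratum, and call its edges and their lifts *red*. Let $Y$ be the union of $G_{i-1}$ and all vertices of $G$. Then $f(Y)\subset Y$. A Perron–Frobenius eigenvector gives the red edges lengths $|a|\in[1,D]$, for some $D$, such that the red edges of $f^k(a)$ have total length $\lambda^k|a|$. Lifts of red edges receive the same lengths.

**Gaps.** For a red edge $e$, property (a) lets us write
$$f^k(e)=a_1\beta_1a_2\cdots\beta_{s-1}a_s,$$
where the $a_j$ are red edges and the $\beta_j$ are possibly trivial paths in $Y$. Call the $\beta_j$ *gaps*. By (a) again, the gaps of $f^{k+1}(e)$ are the gaps of the $f(a_j)$ together with the paths $f(\beta_j)$. So all gaps, for all $e$ and $k$, belong to finitely many sequences
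$$\beta,\ f(\beta),\ f^2(\beta),\ \dots$$
From each sequence take the first essential loop, if there is one. This gives a finite set $P$ of essential loops such that every essential closed gap is an iterate of a member of $P$.

**The cover.** By residual finiteness, there is a characteristic subgroup $L$ of finite index in $F$ that contains no member of $P$. Since $L$ is characteristic, membership of a loop in $L$ does not depend on the identification of $\pi_1G$ with $F$. For the same reason, a loop lies in $L$ if and only if its image under $f$ does. Therefore no essential closed gap lies in $L$. For the finite cover $\hat G\to G$ with fundamental group $L$, this means:

$$\text{a gap that lifts to a closed path in }\hat G\text{ is a null-homotopic loop.}\tag{$*$}$$

Since $f_*(L)=L$, the map $f$ lifts to a homotopy equivalence $\hat f:\hat G\to\hat G$.

**The collapse.** Let $\hat Y\subset\hat G$ be the preimage of $Y$. Let $c:\hat G\to\Gamma$ collapse each component of $\hat Y$ to its own vertex. The edges of $\Gamma$ are the edges of $\hat G$ outside $\hat Y$. Since $\hat f(\hat Y)\subset\hat Y$, there is an induced map $g:\Gamma\to\Gamma$ with $gc=c\hat f$.

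**Lemma 5.** *The map $g$ and the set $R$ of oriented red edges of $\Gamma$ satisfy the hypotheses of Lemma 4.*

*Proof.* The collapsed subgraphs are connected, so $c$ is surjective on fundamental groups. From $g_*c_*=c_*\hat f_*$ it follows that $g_*$ is surjective. By the Hopf property, $g$ is a homotopy equivalence.

Let $\hat e\in R$ lie over $e$. The path $g^k(\hat e)$ is obtained from the lift $\hat f^k(\hat e)$ of $f^k(e)$ by deleting the lifted gaps. So its edges are red and its length is $\lambda^k|\hat e|$.

Suppose it contains a backtrack $\hat a\hat a^{-1}$. Then $\hat f^k(\hat e)$ contains $\hat a\hat\beta\hat a^{-1}$, where $\hat\beta$ lifts a gap $\beta$. Both endpoints of $\hat\beta$ are the terminal vertex of $\hat a$, so $\beta$ is null-homotopic by $(*)$. Then the two red edges in the subpath $a\beta a^{-1}$ of $f^k(e)$ cancel, contradicting (b). Hence $g^k(\hat e)$ is reduced. $\square$

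## 6. Proof of Theorem A

The implication (3)⇒(2) is trivial, and (2)⇒(1) follows from Corollary 3.

Assume (1), so that §5 applies. Fix a red edge $\hat e$ of $\hat G$, lying over $e$. By Lemmas 4 and 5, there is $m$ such that no $g^k(\hat e)$ contains an $m$-th power. Put $\kappa=[F:L]$. Every $\kappa$-th power lies in $L$, so $F^{\kappa n}\le L^n$ for all $n$.

Suppose that $\Phi$ has finite order in $\mathrm{Out}(B_r(\kappa n))$. By Lemma 2 with $N=\kappa n$, the paths $f^k(e)$ fall into finitely many classes. As $\hat G$ is finite, there are $p<q$ such that $f^p(e)\equiv f^q(e)$ and the paths $\hat f^p(\hat e)$ and $\hat f^q(\hat e)$ start at the same vertex.

The loop $f^p(e)f^q(e)^{-1}$ lies in $L^n$. Its lift at that vertex is therefore closed, equals $\hat f^p(\hat e)\hat f^q(\hat e)^{-1}$, and lies in $(\pi_1\hat G)^n$. Applying $c$ gives
$$g^p(\hat e)\,g^q(\hat e)^{-1}\in(\pi_1\Gamma)^n.$$

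Let $w$ be the reduced form of this loop, read as a word in the free group on the edges of $\Gamma$. Then $w$ is a product of $n$-th powers. It is nonempty, because $g^p(\hat e)$ and $g^q(\hat e)$ are reduced paths of different lengths. It consists of a prefix of $g^p(\hat e)$ followed by a suffix of $g^q(\hat e)^{-1}$, so it contains no $2m$-th power.

Neither $m$ nor $\Gamma$ depends on $n$. So this contradicts (NA) for all sufficiently large odd $n$, which proves (3). $\blacksquare$

## 7. Supplement: removing $\kappa$

We now prove Theorem B. In this section only, we replace (NA) by a stronger result.

**(C)** (Coulon [C2, first theorem of the introduction]). *Given $d$ and $M$, the following holds for all sufficiently large odd $n$. Every reduced word that is trivial in $B_d(n)$ can be turned into the empty word by finitely many moves. Each move replaces a reduced word $w_1u^sw_2$, with $u$ nonempty and $s\ge M$, by the reduced form of $w_1u^{s-n}w_2$.*

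Coulon proves this with $s>n/2-\xi$, for a constant $\xi$ independent of $n$.

**Step 1: for large $n$, we can choose $L\supset F^n$ in §5.** By the Magnus embedding [MKS, Chapter 5], some homomorphism from $F$ to a unitriangular matrix group $UT_\nu(\mathbb Z)$ kills no member of $P$. Put $n'=n/\gcd(n,\nu!)$. Since $n$ divides $j\binom nj$, the integer $n'$ divides $\binom nj$ for $1\le j\le\nu$. By the binomial formula, $UT_\nu(\mathbb Z/n')$ has exponent dividing $n$.

For large $n$, the members of $P$ survive reduction modulo $n'$. So we may take $L$ to be the intersection of the kernels of all homomorphisms $F\to UT_\nu(\mathbb Z/n')$.

**Step 2: a bound on powers independent of $L$.** Let $K$ be the kernel of $c_*:L\to\pi_1\Gamma$. It is the normal subgroup of $F$ generated by the loops in $Y$ that lie in $L$. Since $\hat f_*$ and $g_*$ are isomorphisms, $f_*(K)=K$.

Let $G_K$ be the cover of $G$ with fundamental group $K$. Collapsing the components of the preimage of $Y$ in $G_K$ gives a tree $T$, the universal cover of $\Gamma$. The group $A=F/K$ acts on $T$, freely on edges. A lift of $\hat f$ induces a lift $\tilde g:T\to T$ of $g$, and there is $\psi\in\mathrm{Aut}(A)$ with $\tilde g\circ z=\psi(z)\circ\tilde g$ for all $z\in A$. By Lemma 5, for each red edge $e$ of $T$ the path $\tilde g^k(e)$ is reduced and has length $\lambda^k|e|$.

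A *twisted $m$-th power* is a path $\gamma\cdot t\gamma\cdots t^{m-1}\gamma$ in $T$, with $\gamma$ nontrivial and $t\in A$. Let $\rho$ be the number of oriented red edges of $G$. This is also the number of $A$-orbits of oriented red edges of $T$. Put $m=\lceil(\rho+3)\lambda D\rceil$, which is independent of $n$.

*Claim. No path $\tilde g^k(e)$, with $e$ red, contains a twisted $m$-th power.*

Suppose one does. Since $\gamma\cdot t\gamma$ is reduced, the twisted power lies on the axis of $t$, and $t$ translates this axis by $|\gamma|$. Repeat the block count of Lemma 4, with $\gamma$ in place of $u$ and orbits of edges in place of edges. It gives $j$ with $\lambda^j>|\gamma|$ and a reduced path $v\cdot ya$, with $y\in A$, such that:

* $v$ begins with the oriented edge $a$ and contains no other edge of the orbit $Aa$;
* $\tilde g^j(v\cdot ya)$ is a subpath of the twisted power.

Put $z=\psi^j(y)$. Both $\tilde g^j(a)$ and $z\tilde g^j(a)$ are positively oriented segments of the axis of $t$, and they are longer than $\gamma$. Let $b$ be the first edge of $\tilde g^j(a)$. Then $ztb$ and $tzb$ both equal the edge of that axis starting at distance $|\gamma|$ after the start of $zb$. The action on edges is free, so $zt=tz$.

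Hence $\psi^{-j}(t)$ commutes with $y$, and so preserves its oriented axis $\cdots y^{-1}v\cdot v\cdot yv\cdots$. The only edges of $Aa$ on this oriented line are the $y^sa$ with $s\in\mathbb Z$. So $\psi^{-j}(t)$ is a power of $y$, and $t$ is a power of $z$. But $z$ has translation length $|\tilde g^j(v)|>|\gamma|$, while $t$ has translation length $|\gamma|>0$. This contradiction proves the claim.

**Step 3: conclusion.** Let $n$ be large and odd, and suppose that $\Phi$ has finite order in $\mathrm{Out}(B_r(n))$. Let $e$ be a red edge of $G$. By Lemma 2, there are $p<q$ such that $w_0=f^p(e)f^q(e)^{-1}$ is a loop in $F^n$. For a loop $w$ with the same base point, let $\bar w$ be the path in $T$ obtained by lifting $w$ to $G_K$ from a fixed vertex and collapsing.

Call $w$ *good* if $\bar w$ is obtained from $\bar w_0$ by cancelling backtracks, possibly none. The path $\bar w_0$ is a concatenation of two reduced paths of different lengths, neither containing a twisted $m$-th power. So if $w$ is good, then $\bar w$ is nontrivial and contains no twisted $2m$-th power.

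Free reduction preserves goodness. We check that the moves of (C) with $M=2m$, applied to words in the edges of $G$, do so too. Let $w=w_1u^sw_2$ be good, with $s\ge2m$. Then $u$ is a loop. It lies in $Y$, since otherwise $\bar w$ would contain a twisted $s$-th power. As $u^n\in F^n\le L$, we get $u^n\in K$. Inserting $u^{-n}$ therefore leaves $\bar w$ unchanged, and the rest of the move is a free reduction.

Thus no sequence of moves takes the reduced form of $w_0$ to the empty word. Since $w_0$ is a product of $n$-th powers, this contradicts (C). $\blacksquare$
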